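# The full multifractal spectrum at the tip of SLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansson Viklund and Lawler computed the almost sure dimension of the set where the tip of an SLE curve has one fixed real scaling exponent. For every $\kappa>0$, we determine on a single event of probability one all possible limit sets of the complex exponent, which records both scaling and rotation. For each limit set we compute the Hausdorff and packing dimensions of the corresponding times and points. This answers two questions of Johansson Viklund and Lawler. We also obtain the tip spectrum for the harmonic measure of Euclidean balls in the full range of exponents.

## 1. Introduction

Fix $\kappa>0$, put $a=2/\kappa$, and let $V$ be a standard Brownian motion. Chordal $\mathrm{SLE}_\kappa$ in the upper half-plane $\mathbb H$ is defined by $\partial_tg_t(z)=a/(g_t(z)-V_t)$, $g_0(z)=z$. Write
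$$F_t(z)=g_t^{-1}(z+V_t),\qquad H_t=F_t(\mathbb H),\qquad \gamma(t)=\lim_{y\downarrow0}F_t(iy).$$
Using the branch of $\log F_t'$ that vanishes at infinity, put
$$b_t(y)=\frac{\log F_t'(iy)}{\log(1/y)}\in\mathbb C .$$
The real part measures scaling at the tip. The imaginary part measures how fast the tangent of the hyperbolic geodesic to the tip rotates. Let $\operatorname{Acc}(t)$ be the set of limit points of $b_t(y)$ as $y\downarrow0$.

For $b=\beta+i\theta$ with $|b|<1$, define
$$\rho(b)=\frac{\kappa}{8(1+\beta)}\left[\Big(\frac{\kappa+4}{\kappa}(1+\beta)-1\Big)^2+\frac{\theta^2}{1-\beta^2-\theta^2}\right].\tag{1.1}$$
Set $\rho(1)=(\kappa+8)^2/(16\kappa)$, and $\rho=\infty$ elsewhere. Let
$$\mathcal E=\{\rho\le2\},\qquad \hat d(b)=\frac{2-\rho(b)}2,\qquad d(b)=\frac{2-\rho(b)}{1-\operatorname{Re}b}.$$
The set $\mathcal E$ is compact and convex by Lemma 6. It contains $1$ only when $\kappa=8$, and then we set $d(1)=\lim_{\beta\uparrow1}d(\beta)=2$. Put
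$$\beta_\pm=-1+\frac{\kappa}{12+\kappa\mp4\sqrt{8+\kappa}},\qquad \beta_*=\frac{\kappa}{\max(4,\kappa-4)}-1 .$$
Then $\mathcal E\cap\mathbb R=[\beta_-,\beta_+]$. The function $d$ increases on $[\beta_-,\beta_*]$ and decreases on $[\beta_*,\beta_+]$ [JVL, §3.4].

### Previous results

Let
$$\Theta_\beta=\{t\in(0,2]:\operatorname{Re}b_t(y)\to\beta\},\qquad \underline\Theta_\beta=\{t\in(0,2]:\liminf_{y\downarrow0}\operatorname{Re}b_t(y)\le\beta\}.$$
Johansson Viklund and Lawler [JVL, Theorem 3.1] proved that for each **fixed** $\beta\in[\beta_-,\beta_+]$, almost surely $\dim_H\Theta_\beta=\hat d(\beta)$ and $\dim_H\gamma(\Theta_\beta)=d(\beta)$. They also proved several one-sided versions. Two questions are left open in [JVL, §3.2]:

* Can a realization have exceptional values of $\beta$?
* Is $\dim_H\gamma(\underline\Theta_\beta)\le d(\beta)$ for $\beta_-\le\beta\le\beta_*$?

Their harmonic measure spectrum uses a modified definition. For Euclidean balls they obtain a one-sided result, for $\kappa<8$, points in $\mathbb H$, and the increasing part of the spectrum [JVL, §3.3].

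To my knowledge these remain the best results on the tip spectrum. Later almost sure spectra concern real exponents in the bulk [GMS] or on the real line [ABV, Sc]. Duplantier and Binder [DB] predicted the joint spectrum of scaling and rotation in the bulk. See [DHNZ] for complex spectra in expectation. That paper also cites a manuscript of Binder and Duplantier on rotation, which I have not seen.

### New results

A *continuum* is a nonempty compact connected set, possibly a point.

**Theorem 1.** *Let $\kappa>0$. Almost surely, the following hold simultaneously for all nonempty open intervals $I\subset(0,\infty)$.*

1. *The sets $\operatorname{Acc}(t)$, $t\in I$, are exactly the continua contained in $\mathcal E$.*
2. *For every continuum $K\subset\mathcal E$, the set $T=\{t\in I:\operatorname{Acc}(t)=K\}$ satisfies*
$$\dim_HT=\inf_K\hat d,\qquad \dim_H\gamma(T)=\inf_Kd,\qquad \dim_PT=\sup_K\hat d,\qquad \dim_P\gamma(T)=\sup_Kd .$$
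3. *For every $A\subset\mathbb C$ meeting $\mathcal E$, the set $T=\{t\in I:\operatorname{Acc}(t)\cap A\ne\emptyset\}$ satisfies*
$$\dim_HT=\sup_{A\cap\mathcal E}\hat d,\qquad \dim_H\gamma(T)=\sup_{A\cap\mathcal E}d .$$

Since $\rho(\beta+i\theta)\ge\rho(\beta)$, both questions are answered by taking $K=\{\beta\}$ and taking $A$ to be a vertical line or a half-plane.

**Corollary 2.** *Almost surely, for all $\beta\in[\beta_-,\beta_+]$ at once, including the endpoints, $\Theta_\beta$ is dense in $(0,2]$, $\dim_H\Theta_\beta=\hat d(\beta)$, and $\dim_H\gamma(\Theta_\beta)=d(\beta)$. Moreover, $\dim_H\gamma(\underline\Theta_\beta)=d(\beta)$ for all $\beta\in[\beta_-,\beta_*]$.*

The harmonic measure from infinity of a ball at the tip is
$$\mu(t,\epsilon)=\pi^{-1}\operatorname{Leb}\{x\in\mathbb R:|F_t(x)-\gamma(t)|\le\epsilon\}.$$

**Theorem 3.** *Let $\kappa>0$. Almost surely, for all $\alpha\in(0,\infty)$, the set*
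$$T_\alpha=\{t>0:\log\mu(t,\epsilon)/\log\epsilon\to\alpha\text{ as }\epsilon\downarrow0\}$$
*is nonempty if and only if $1-1/\alpha\in[\beta_-,\beta_+]$. In that case $\dim_H\gamma(T_\alpha)=d(1-1/\alpha)$.*

In the variables $\alpha=1/(1-\beta)$ and $\lambda=\theta/(1-\beta)$,
$$d=\alpha\Big(1-\frac4\kappa\Big)+\frac{(4+\kappa)^2}{8\kappa}-\frac\kappa8\cdot\frac{\alpha^2}{2\alpha-1-\lambda^2}.$$
Thus the tip obeys the scaling law $f(\alpha,\lambda)=(1+\lambda^2)f\big(\frac{\alpha}{1+\lambda^2},0\big)-\frac{(4+\kappa)^2}{8\kappa}\lambda^2$ that [DB] predicts for the bulk.

### Method

There are two main new ingredients. Proposition 8 controls geodesics that pass through a bottleneck and then enter a large pocket. Such geodesics are the obstacle in the second question. Proposition 11 shows that *every* small grid interval contains many subintervals of *every* admissible type. After that, all lower bounds are deterministic.

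Several ideas are borrowed. The one-point martingales and the change of measure extend those of [RS, L2]. The two-point martingales are of Coulomb gas type, as in the reverse coupling of [Sh]. Independent increments and Koebe's theorem are used for second moments and spatial separation as in [L2, JVL]. The forward flow on a spatial grid is used as in [Y]. Concatenating types to prescribe a limit set is standard for self-similar measures [OW].

## 2. Preliminaries

Constants may depend on fixed parameters. In pathwise statements they may also depend on the realization and on a bounded time horizon. "Dyadic" means of the form $2^{-n}$. We write
$$\psi=\psi(y)=\exp\sqrt{\log(1/y)} .$$
This is $y^{-o(1)}$ and eventually exceeds every power of $\log(1/y)$.

The curve $\gamma$ is continuous and transient, and each $F_t$ extends continuously to $\overline{\mathbb H}$ [RS, LSW]. By scaling, the probability of visiting $0$ after time $T$ does not depend on $T>0$. Transience therefore gives $\gamma(t)\ne0$ for all $t>0$, almost surely.

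Let $\delta$ be the distance for the hyperbolic metric $|dz|/\operatorname{Im}z$. For a univalent $F:\mathbb H\to\mathbb H$ put $\Upsilon(z)=\operatorname{Im}z\,|F'(z)|$, and write $\Upsilon_t$ when $F=F_t$. We use the following consequences of the Schwarz and Koebe theorems freely.

* $F$ does not increase $\delta$.
* $\log F'$ is $4$-Lipschitz and $\log\Upsilon$ is $5$-Lipschitz for $\delta$. Hence $|F(z')-F(z)|\le e^{5\delta(z,z')}\Upsilon(z)$.
* $\Upsilon(z)/2\le\operatorname{dist}(F(z),\partial F(\mathbb H))\le2\Upsilon(z)$.

For $s\le t$ let $F_{s,t}=F_s^{-1}\circ F_t$. This map depends only on the increments of $V$ on $[s,t]$ and has the law of $F_{t-s}$. The standard hull estimates [L1, §3.4 and Lemma 4.13] give
$$|F_{s,t}(z)-z|\le C\big(\sqrt{t-s}+\operatorname{osc}_{[s,t]}V\big).\tag{2.1}$$
For fixed $t$, the process $Z_u=X_u+iY_u=F_{t-u,t}(z)$ is the reverse flow driven by $B_u=V_t-V_{t-u}$. With $Z'=\partial_zZ$,
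$$dZ=-\frac aZ\,du+dB,\qquad d\log Z'=\frac a{Z^2}\,du,\qquad d\log Y=\frac a{|Z|^2}\,du.\tag{2.2}$$
Comparing the last two equations gives $|\log F_t'(iy)|\le\log(1/y)+C$ for $y\le1$. So $\operatorname{Acc}(t)$ is a continuum in the closed unit disc, and
$$\Upsilon_t(iy)\ge cy^2\qquad(y\le1).\tag{2.3}$$
By distortion, $\operatorname{Acc}(t)$ is also the set of limit points along dyadic $y$.

**Lemma 4.** *Almost surely, for small $y$ and $s\le t\le s+y^2$ in a bounded time interval,*
$$\delta(F_{s,t}(iy),iy)+|\log F_{s,t}'(iy)|+|\log F_t'(iy)-\log F_s'(iy)|\le C\log\log(1/y),$$
*and $|F_t(iy)-F_s(iy)|\le(\log(1/y))^C\,\Upsilon_s(iy)$.*

*Proof.* For $z=iy$ we have $Y_u\ge y$. So (2.2) gives $|Z_u-iy-B_u|\le ay$ and $|\log Z_u'|\le a$ for $u\le y^2$. Lévy's modulus of continuity gives $|B_u|\le Cy\sqrt{\log(1/y)}$. This bounds the first two terms. The rest follows from $F_t=F_s\circ F_{s,t}$ and distortion. ∎

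**Lemma 5.** *Suppose a path $\sigma\subset\overline{\mathbb H}$ joins $\{|z|\le y/2\}$ to $\{|z|\ge2y\}$, and $F_s(\sigma)\subset B(\gamma(s),\epsilon)$. Then $|F_s(iy)-\gamma(s)|\le C\epsilon$.*

*Proof.* With probability $c>0$, two independent Brownian motions from $iy$ stay in $\{y/2<|z|<2y\}$ until they hit $\mathbb R$, and hit it on opposite sides of $0$. One of them then meets $\sigma$. So Brownian motion from $F_s(iy)$ reaches $B(\gamma(s),\epsilon)$ before leaving $H_s$ with probability at least $c/2$. Beurling's estimate bounds this probability by $C(\epsilon/|F_s(iy)-\gamma(s)|)^{1/2}$. ∎

For rational $s$, the SLE curve driven by $V_{s+\cdot}-V_s$ has half-plane capacity $4y^2$ at time $4y^2/a$, so it has reached modulus $2y$ by then. Lemma 5 gives $|F_s(iy)-\gamma(s)|\le C\operatorname{diam}\gamma[s,s+4y^2/a]$. This extends to all $s$ by continuity. Hence
$$F_s(iy)\to\gamma(t)\quad\text{as }s\to t,\ y\downarrow0.\tag{2.4}$$

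## 3. Moment estimates

For $w\in\mathbb C$ define
$$\Lambda(w)=\frac{(1+2a)^2-(1+2a-w)^2}{4a},\qquad \zeta(w)=\operatorname{Re}w-\frac{|w|^2}{4a},\qquad \ell_w(b)=\zeta(w)+\operatorname{Re}(\Lambda(w)b).$$

**Lemma 6.** *We have $\rho=\sup_w\ell_w$. For $|b|<1$ the supremum is attained at a point $w=w(b)$ satisfying*
$$b=\frac{\bar w-2a}{1+2a-w},\qquad \operatorname{Re}w<2a+\tfrac12 .$$

*Proof.* With $\xi=2a-w$ and $\beta=\operatorname{Re}b$,
$$4a\,\ell_w(b)=4a^2+(4a+4a^2)\beta-|\xi|^2-\operatorname{Re}(b\xi^2)-2\operatorname{Re}(b\xi).$$
For $|b|<1$ this is strictly concave in $\xi$. Its critical point solves $\bar\xi+b(1+\xi)=0$, so $\xi=(|b|^2-\bar b)/(1-|b|^2)$ and
$$\operatorname{Re}\xi=-\frac12+\frac{|1-b|^2}{2(1-|b|^2)}>-\frac12 .$$
The maximum is $4a^2+(1+2a)^2\beta+\operatorname{Re}\xi$, which is $4a$ times (1.1).

For $|b|>1$ the quadratic part is positive in some direction. For $b=e^{2i\phi}\ne1$ it vanishes on the line $ie^{-i\phi}\mathbb R$, where the linear part is nonzero. In both cases the supremum is infinite. For $b=1$ the maximum is $(4a+1)^2/2=4a\rho(1)$. ∎

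For the reverse flow from $z$, set
$$M^w_u(z)=\big|(Z_u')^{\Lambda(w)}Z_u^{\,w}\big|\,Y_u^{-|w|^2/4a},\qquad \arg Z_u\in(0,\pi).$$
We have $d\log Z=-(a+\frac12)Z^{-2}du+Z^{-1}dB$ and $a\Lambda(w)=(a+\frac12)w-w^2/4$. Therefore
$$d\log M^w=\operatorname{Re}(w/Z)\,dB-\tfrac12\big(\operatorname{Re}(w/Z)\big)^2du.\tag{3.1}$$
So $M^w$ is a positive local martingale, hence a supermartingale. Write
$$W_t(y)=y^{-\ell_w(b_t(y))}=y^{-\zeta(w)}\big|F_t'(iy)^{\Lambda(w)}\big| .$$
Since $M_0^w(iy)\asymp y^{\zeta(w)}$, for each $w$ and each integer $m\ge1$ we get
$$\mathbb E\big[W_t(y);\ 1/m\le|F_t(iy)|\le m\big]\le C,\tag{3.2}$$
uniformly in $t$ and $y$.

The two-point estimate needs a deterministic bound on winding. For univalent $F$, let $Q(z',z)$ be the holomorphic logarithm of $(F(z')-F(z))/(z'-z)$ on $\mathbb H^2$ with $Q(z,z)=\log F'(z)$.

**Lemma 7.** *Let $|z|\le y/2$ and $\operatorname{Im}z\ge y^m$. Suppose $\Upsilon\le\psi\,\Upsilon(z)$ on the hyperbolic geodesic from $z$ to $iy$. Then, as $y\downarrow0$,*
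$$Q(iy,z)=\log F'(z)+\log(\operatorname{Im}z/y)+O_m\big((\log(1/y))^{3/4}\big).$$

*Proof.* Let $z(s)$, $0\le s\le l$, be the geodesic at unit speed. Then $\log2\le l\le C\log(1/y)$. Put $\Gamma(s)=F(z(s))-F(z)$, so that $|\Gamma'(s)|=\Upsilon(z(s))$.

The function $\log\Gamma(s)=Q(z(s),z)+\log(z(s)-z)$ is a continuous logarithm, and $\arg(z(s)-z)$ is bounded. The distortion theorem gives
$$\log\Gamma(1/2)=\log F'(z)+\log\operatorname{Im}z+O(1).$$
Also $\log\Gamma(l)=Q(iy,z)+\log y+O(1)$. It remains to bound $\int_{1/2}^l|\Gamma'/\Gamma|\,ds$.

For $s\ge1/2$, Koebe's theorem and the hypothesis give
$$c\max\{\Upsilon(z),\Upsilon(z(s))\}\le|\Gamma(s)|\le l\psi\,\Upsilon(z).$$
Let $B_s$ be the hyperbolic disc about $z(s)$ of a small fixed radius. Then $|F-F(z)|\asymp|\Gamma(s)|$ on $B_s$, and $F(B_s)$ has area comparable to $|\Gamma'(s)|^2$. By injectivity, each point lies in $F(B_s)$ for a set of $s$ of bounded length. Hence
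$$\int_{1/2}^l\Big|\frac{\Gamma'}{\Gamma}\Big|^2ds\le C\int_{c\Upsilon(z)\le|x|\le Cl\psi\Upsilon(z)}\frac{dA(x)}{|x|^2}\le C\sqrt{\log(1/y)} .$$
The Cauchy–Schwarz inequality finishes the proof. ∎

Let $G(t,y,z)$ be the event that

* $1/m\le|F_t(iy)|\le m$ and $|F_t(z)|\le m$;
* $\Upsilon_t\le\psi\,\Upsilon_t(z)$ on the geodesic from $z$ to $iy$.

Put $q=\max(1,4a)$ and $\omega(z)=(|z|/y)^q(\operatorname{Im}z/y)^{2-q}$.

**Proposition 8.** *Fix $m$ and $w$ with $\operatorname{Re}w\le2a+\frac12$. Suppose that $z=iy$, or that $|z|\le y/2$ and $\operatorname{Im}z\ge y^m$. Then, uniformly in $t$ and $z$,*
$$\mathbb E\Big[W_t(y)\Big(\frac{\Upsilon_t(z)}{\Upsilon_t(iy)}\Big)^2;\ G(t,y,z)\Big]\le y^{-o(1)}\omega(z).$$

*Proof.* The case $z=iy$ is (3.2). In the other case write $1+2a-w=\xi+i\xi'$, so $\xi\ge1/2$. Define $w_1,w_2$ by
$$1+2a-w_1=\xi+q+i\frac{\xi\xi'}{\xi+q},\qquad w_2=w-w_1 .$$
Then $\operatorname{Re}w_2=q$, and the squares of $1+2a-w$ and $1+2a-w_1$ have equal imaginary parts. So the following number is real:
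$$p:=\Lambda(w)-\Lambda(w_1)\ge\frac{2\xi q+q^2}{4a}\ge2.\tag{3.3}$$

Let $Z_1,Z_2$ be the reverse flows from $iy$ and $z$. Let $Q_u$ be $Q(iy,z)$ for the flow map at time $u$. By (2.2),
$$dQ_u=\frac{a\,du}{Z_1Z_2},\qquad d\log(Z_1-\bar Z_2)=\frac{a\,du}{Z_1\bar Z_2}.$$
Set
$$\mathcal M_u=M_u^{w_1}(iy)\,M_u^{w_2}(z)\,\Big|e^{-w_1w_2Q_u/2a}\,(Z_1-\bar Z_2)^{-w_1\bar w_2/2a}\Big| .$$
The logarithmic derivative of the last factor is $-\operatorname{Re}(w_1/Z_1)\operatorname{Re}(w_2/Z_2)$. This cancels the covariation coming from (3.1). So $\mathcal M$ is a positive local martingale, and
$$\mathbb E\mathcal M_t\le\mathcal M_0\asymp y^{\zeta(w)}(|z|/y)^q(\operatorname{Im}z/y)^{-|w_2|^2/4a}.\tag{3.4}$$

We now bound $\mathcal M_t$ from below on $G$. The arguments of $Z_1$, $Z_2$ and $Z_1-\bar Z_2$ lie in $(0,\pi)$. Up to constants, the factors not involving derivatives or $Q$ are therefore
$$|Z_1|^{\operatorname{Re}w_1}|Z_2|^q\,Y_1^{-|w_1|^2/4a}\,Y_2^{-|w_2|^2/4a}\,|Z_1-\bar Z_2|^{-\operatorname{Re}(w_1\bar w_2)/2a}.$$
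This product is bounded below on $G$:

* If $|Z_2|\ge1/(2m)$, use $Y_j\le|Z_1-\bar Z_2|\le2m$. The product is at least $c|Z_1-\bar Z_2|^{-|w|^2/4a}\ge c'$.
* If $|Z_2|<1/(2m)$, use $|Z_1-\bar Z_2|\asymp1$, $Y_1\le m$, $Y_2\le|Z_2|<1$ and $|w_2|^2/4a\ge q$.

Put $\Delta=\log F_t'(z)-\log F_t'(iy)+\log(\operatorname{Im}z/y)$, so that $e^{\operatorname{Re}\Delta}=\Upsilon_t(z)/\Upsilon_t(iy)$. Lemma 7 gives $Q_t=\log F_t'(iy)+\Delta+o(\log(1/y))$. Since $\Lambda(w)=\Lambda(w_1)+\Lambda(w_2)-w_1w_2/2a$, we obtain
$$\mathcal M_t\ge y^{o(1)}\big|F_t'(iy)^{\Lambda(w)}\big|\,e^{p\operatorname{Re}\Delta}\,(\operatorname{Im}z/y)^{-\operatorname{Re}\Lambda(w_2)}\quad\text{on }G.$$
On $G$ we also have $e^{2\operatorname{Re}\Delta}\le\psi^{p-2}e^{p\operatorname{Re}\Delta}$. Finally, since $q\in\{1,4a\}$,
$$\operatorname{Re}\Lambda(w_2)-\frac{|w_2|^2}{4a}=\frac{q(1+2a-q)}{2a}=2-q .$$
Combining these facts with (3.4) proves the claim. ∎

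## 4. Upper bounds

In this section $y$ is dyadic, and $\lfloor t\rfloor_y$ is the largest multiple of $y^2$ not exceeding $t$. Let
$$\mathcal G_m(y)=\{s\in y^2\mathbb Z\cap[0,m]:1/m\le|F_s(iy)|\le m\}.$$
For each $t>0$, (2.4) provides an $m$ such that $s=\lfloor t\rfloor_y\in\mathcal G_m(y)$ for all small $y$. Lemma 4 gives $b_s(y)-b_t(y)\to0$.

By (3.2), Markov's inequality and Borel–Cantelli, almost surely
$$\sum_{s\in\mathcal G_m(y)}W_s(y)\le y^{-2-o(1)}\tag{4.1}$$
for all $m$ and all $w\in\mathbb Q+i\mathbb Q$. Since $b_s(y)$ is bounded, this extends to all $w\in\mathbb C$.

### 4.1 Sets of times

By (4.1), at most $y^{x-2-o(1)}$ points $s\in\mathcal G_m(y)$ satisfy $\ell_w(b_s(y))>x$. For $x>2$ there are eventually none. Lemma 6 therefore gives $\operatorname{Acc}(t)\subset\mathcal E$ for every $t>0$.

For $x\le2$, cover by the corresponding intervals $[s,s+y^2]$ and take a union over $m$ and rational $w$. This shows that the times for which $\operatorname{Acc}(t)$ meets $\{\rho>x\}$ have Hausdorff dimension at most $1-x/2$. This is the time upper bound in part 3. Taking $A=\{b\}$ with $b\in K$ gives the bound on $\dim_HT$ in part 2.

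If $x<\min_K\rho$, finitely many sets $\{\ell_w>x\}$ cover $K$. A time with $\operatorname{Acc}(t)=K$ then lies in one of the above intervals at *every* small scale. Thus $T$ is a countable union of sets of upper box dimension at most $1-x/2$. Hence $\dim_PT\le\sup_K\hat d$.

### 4.2 Packing dimension of the image

It suffices to prove $\dim_P\gamma(T)\le D$ when $\sup_Kd<D<2$. Then $1\notin K$, and finitely many open sets
$$U_w=\{b:\ell_w(b)+D(1-\operatorname{Re}b)>2\}$$
cover $K$. If $b_s(y)\in U_w$, then $\Upsilon_s(iy)^D\le y^2W_s(y)$.

There is $c_0>0$ such that each $t\in T$ satisfies $\Upsilon_t(iu)\le u^{c_0}$ for small $u$. Given small $\epsilon$, let $y$ be the smallest dyadic number with $\Upsilon_t(iy)\ge\epsilon$. Then $\Upsilon_t(iy)\asymp\epsilon$, and $\epsilon^{1/c_0}\le y\le C\epsilon^{1/2}$ by (2.3). Also
$$|\gamma(t)-F_t(iy)|\le\int_0^y\Upsilon_t(iu)\,\frac{du}u\le C\epsilon\log(1/\epsilon).$$
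Let $s=\lfloor t\rfloor_y$. By Lemma 4, $\gamma(t)$ is within $\epsilon^{1-o(1)}$ of $F_s(iy)$, $\Upsilon_s(iy)=\epsilon^{1+o(1)}$, and $b_s(y)$ lies in one of the sets $U_w$.

By (4.1) there are at most $\epsilon^{-D-o(1)}$ such pairs $(s,y)$. Only $m$ and the threshold for $\epsilon$ depend on $t$. So $\gamma(T)$ is a countable union of sets of upper box dimension at most $D$.

### 4.3 Hausdorff dimension of the image

Fix rational $D\in(0,2)$, $\eta\in(0,1)$, and $w$ with $\operatorname{Re}w<2a+\frac12$. Put
$$U=\{b:\ell_w(b)+D(1-\operatorname{Re}b)>2+3\eta\}.$$
We prove that almost surely
$$\mathcal H^D\big(\gamma\{t>0:\operatorname{Acc}(t)\cap U\ne\emptyset\}\big)=0.\tag{4.2}$$
By Lemma 6, the countably many sets $U$ with a given $D$ cover $\{b\in\mathcal E:d(b)<D\}$. So (4.2) gives the image upper bound in part 3, and hence the remaining upper bound in part 2.

Fix $m$. We will use deterministic families $\mathcal P(y)$ of pairs $(s,z)$, with $s\in[0,m]$ and $z$ as in Proposition 8, such that
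$$\sum_{(s,z)\in\mathcal P(y)}\omega(z)\le y^{-2-o(1)}.\tag{4.3}$$
Call a pair *active* if $G(s,y,z)$ holds and $b_s(y)\in U$. For an active pair,
$$\Upsilon_s(z)^D\le\psi^2\,\Upsilon_s(iy)^D\Big(\frac{\Upsilon_s(z)}{\Upsilon_s(iy)}\Big)^2\le\psi^2y^{2+3\eta}\,W_s(y)\Big(\frac{\Upsilon_s(z)}{\Upsilon_s(iy)}\Big)^2 .$$
Proposition 8 gives
$$\mathbb E\sum_{\text{active}}\big(y^{-\eta}\Upsilon_s(z)\big)^D\le y^{\eta-o(1)},$$
which is summable over dyadic $y$.

Attach to each active pair a closed disc of radius $y^{-\eta}\Upsilon_s(z)$, with centre specified below. Almost surely, the points covered at infinitely many scales form an $\mathcal H^D$-null set, for every $m$.

Now let $\operatorname{Acc}(t)$ meet $U$. Let $y\downarrow0$ along a sequence on which $b_t(y)$ converges to a point of $U$. We show that $\gamma(t)$ is covered at these scales when $m$ is large.

**The case $\kappa\ne8$.** Let $\mathcal P(y)$ consist of the pairs $(s,iu)$ with $u\in[y^m,y]$ dyadic and $s\in u^2\mathbb Z\cap[0,m]$. Since $\omega(iu)=(u/y)^2$, (4.3) holds. Centre the discs at $F_s(iy)$.

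Here $\mathcal E$ is a compact subset of the open unit disc. So $\Upsilon_t(iu)\le u^{c_0}$ for some $c_0>0$ and all small $u$. Take $m>3/c_0$, and let $u$ maximize $\Upsilon_t(iu)$ over dyadic $u\in[y^m,y]$. By (2.3),
$$|\gamma(t)-F_t(iy)|\le Cy^{c_0m}+C\log(1/y)\,\Upsilon_t(iu)\le C'\log(1/y)\,\Upsilon_t(iu).$$
Let $s=\lfloor t\rfloor_u$. Lemma 4 applies at every height in $[u,y]$, and its error factors are $o(\psi)$. Together with (2.4), it shows that $(s,iu)$ is active and that its disc contains $\gamma(t)$. This proves (4.2) for $\kappa\ne8$.

### 4.4 The case $\kappa=8$

Now $a=1/4$ and $q=1$. We use two published results.

**(A)** Almost surely, for each compact subset of $\mathbb H$ and each $\eta'>0$, every segment of $\gamma$ in that set with sufficiently small diameter $R$ contains a disc of radius $R^{1+\eta'}$.

This is [GHM, Proposition 3.4] for whole-plane space-filling SLE. The part of that curve after it hits $0$ is, given the past, a chordal $\mathrm{SLE}_8$ in the complement of the past [DMS, §1.4.1]. The chordal statement follows because conformal maps are bi-Lipschitz on compact sets.

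**(B)** For fixed $x>0$, almost surely the boundary in $\mathbb H$ of the hull at the time it swallows $x$ is a crosscut from $x$ to a negative point [Z, Theorem 5.2].

By (A), an open disc contained in $\gamma[s,s']$ lies in $H_s$. Indeed, it lies in $\overline{H_s}$. If it met $\gamma[0,s]$, it would contain an open subset of $\gamma[0,s]$, which is impossible.

Put $h=y^2/\psi$. We need one more fact.

**(C)** Almost surely, for small dyadic $y$, the following holds for all $s$ and all $x\in y^5\mathbb Z^2$ with $|x|\le m$. If $B(x,y^5)\subset H_{s+h}$, then $\operatorname{Im}g_s(x)\ge y^{99}$.

To prove (C), note that the forward flow $Z_u=g_u(x)-V_u$ satisfies (2.2) with $a$ replaced by $-1/4$. Formula (3.1), with this value and with parameter $1/4$, gives the positive local martingale
$$|Z_u|^{1/4}Y_u^{1/16}|g_u'(x)|^{-3/16}=\big(|Z_u|^2\,Y_u^{-1}\,\Upsilon_u(Z_u)^{3/2}\big)^{1/8}.$$
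Its initial value is bounded, and there are $O(y^{-10})$ points $x$. By the maximal inequality and Borel–Cantelli, for small $y$ all these processes stay below $y^{-11}$ until $x$ is swallowed.

Under the hypothesis of (C), $\Upsilon_u(Z_u)\ge y^5/2$ for $u\le s+h$. Hence $|Z_u|^2/Y_u\le y^{-96}$ and $-\partial_uY_u\ge y^{96}/4$. Integrating over $[s,s+h]$ proves (C).

**Points $\gamma(t)\in\mathbb H$.** Fix a maximal $\frac1{10}$-separated net in $(\mathbb H,\delta)$. Let $\mathcal P(y)$ consist of the pairs $(s,z)$ with $s\in h\mathbb Z\cap[0,m]$, where $z$ is either $iy$ or a net point with $|z|\le y/2$ and $\operatorname{Im}z\ge y^m$.

We have $\omega(z)\le\operatorname{Im}z/y$, and $O(y/v)$ of these net points have height in $[v,2v]$. So (4.3) holds. Centre the discs at $\gamma(s+h)$, and take $m\ge100$.

Choose $s\in h\mathbb Z$ with $t\in[s+h,s+2h]$, and let $R=\operatorname{diam}\gamma[s+h,s+2h]$. If $R\le y^{-\eta}\Upsilon_s(iy)$, the active pair $(s,iy)$ covers $\gamma(t)$.

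Otherwise $R\ge y^3$ by (2.3). By (A) with $\eta'=\eta/6$, the segment contains a disc $B(x,Ry^{\eta/2}/2)$ with $x\in y^5\mathbb Z^2$. This disc lies in $H_{s+h}$. The point $z'=F_s^{-1}(x)$ satisfies
$$\Upsilon_s(z')\ge Ry^{\eta/2}/4,\qquad \operatorname{Im}z'\ge y^{99},\qquad |z'|\le y/4 .$$
The second bound is (C). The third follows from (2.1) and Lévy's modulus.

Let $z''$ maximize $\Upsilon_s$ on the geodesic from $z'$ to $iy$. Then $\operatorname{Im}z''\ge y^{99}$ and $\Upsilon_s(z'')\ge y^{-\eta/2}\Upsilon_s(iy)/4$. The part of this geodesic outside $\{|z|\le y/3\}$ is at bounded hyperbolic distance from $iy$. So $|z''|\le y/3$ for small $y$.

Take a net point $z$ within $1/10$ of $z''$. The geodesic from $z$ to $iy$ stays within $1/10$ of the geodesic from $z''$ to $iy$. Hence $(s,z)$ is active, the bound $|F_s(z)|\le m$ coming from (2.1). Also $R\le y^{-\eta}\Upsilon_s(z)$, so its disc contains $\gamma(t)$.

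**Points $\gamma(t)\in\mathbb R$.** These need a separate cover. By symmetry assume $\gamma(t)>0$. Let $x_s=\max(\gamma[0,s]\cap\mathbb R)$. Applying (B) at rational points gives $\gamma(t)\ge x_s$ for $s<t$. Discard the countably many points $x_s$ with $s$ in one of the grids $h\mathbb Z$.

Choose $s\in h\mathbb Z$ with $s<t\le s+h$. Then $\gamma(t)>x_s$. By (2.1), $\gamma(t)$ belongs to the interval
$$J_s=[1/m,m]\cap\{F_s(x):0<x\le y,\ \text{the reverse flow from $x$ avoids $0$ up to time }s\}.$$

Take $w_1$ and $p$ from (3.3), and put $r=\operatorname{Re}w_1=\operatorname{Re}w-1$. Let $Z$ and $X$ be the reverse flows from $iy$ and from $x\in(0,y]$. The computation in Proposition 8 shows that
$$M_u^{w_1}(iy)\,X_u'X_u\,\big|(Z_u-X_u)^{-4w_1}\big|$$
is a local martingale until $X$ hits $0$. Here we use $d\log(X'X)=X^{-1}dB-\frac12X^{-2}du$. Setting the process to zero from then on gives a supermartingale. Its initial value is at most $Cy^{\zeta(w_1)+1-4r}$.

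By (3.3), $p\ge2-2r$, and therefore $-4r-|w_1|^2\le-4r-r^2\le p-1$. Also $Y_s\le|Z_s-X_s|$. So if $|Z_s|$ and $X_s$ lie in $[1/m,m]$, the value at time $s$ is at least
$$c\,\big|F_s'(iy)^{\Lambda(w_1)}\big|\,F_s'(x)\,|Z_s-F_s(x)|^{p-1}.$$
Integrate over $x$. Use $\int_{J_s}|Z_s-x'|^{p-1}dx'\ge c|J_s|^p$ and the identity $\zeta(w_1)+2-4r=\zeta(w)+p$. This gives
$$\mathbb E\big[W_s(y)\,(|J_s|/\Upsilon_s(iy))^p;\ 1/m\le|F_s(iy)|\le m\big]\le C .$$
When $b_s(y)\in U$, we have $|J_s|^D\le y^{2+3\eta}W_s(y)\big(1+(|J_s|/\Upsilon_s(iy))^p\big)$. Sum over the $s\in h\mathbb Z\cap[0,m]$ with $b_s(y)\in U$ and $1/m\le|F_s(iy)|\le m$. The expected sum of $|J_s|^D$ is $O(\psi y^{3\eta})$, which is summable over $y$.

This completes the proof of (4.2), and of all upper bounds in Theorem 1.

## 5. Lower bounds

Let $y>y'>0$ and $L=\log(y/y')$. Call a map $\Phi=F_{s,t}$ *$(b,\epsilon)$-good from $y$ to $y'$* if
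$$\delta(\Phi(iy'),iy)\le\epsilon L,\qquad |\log\Phi'(iy')-bL|\le\epsilon L .$$

**Lemma 9.** *For $1\le j\le k$, let $\Phi_j$ be $(b_j,\epsilon_j)$-good from $y_{j-1}$ to $y_j$. Put $L_j=\log(y_{j-1}/y_j)$ and $e_j=\epsilon_jL_j$. Assume*
$$e_j\ge1,\qquad e_{j+1}\le2e_j,\qquad 23\epsilon_j\le1-\operatorname{Re}b_j .$$
*If $\delta(z,iy_k)\le3e_k$, then $\Phi=\Phi_1\circ\dots\circ\Phi_k$ satisfies*
$$\delta(\Phi(z),iy_0)\le e_1+1,\qquad \Big|\log\Phi'(z)-\sum_jb_jL_j\Big|\le13\sum_je_j .$$

*Proof.* Let $B_j$ be the closed hyperbolic disc of radius $3e_j$ about $iy_j$. The logarithm of the hyperbolic derivative $\operatorname{Im}z\,|\Phi_j'(z)|/\operatorname{Im}\Phi_j(z)$ is $6$-Lipschitz. At $iy_j$ it is at most $-(1-\operatorname{Re}b_j)L_j+2e_j\le-21e_j$. So on $B_j$ it is at most $-3e_j$.

Hence $\Phi_j(B_j)$ lies within $3e_j\exp(-3e_j)\le1$ of $\Phi_j(iy_j)$, and so within $e_j+1$ of $iy_{j-1}$. For $j\ge2$ this gives $\Phi_j(B_j)\subset B_{j-1}$. On $B_j$ we have $|\log\Phi_j'-b_jL_j|\le13e_j$. Apply the chain rule. ∎

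**Lemma 10.** *Let $|b|<1$ and $\epsilon>0$. Let $p_j$ be the probability that $F_{j/N^2}$ is $(b,\epsilon)$-good from $1$ to $1/N$. For all large integers $N$,*
$$\sum_{j=0}^{N^2-1}p_j\ge N^{2-\rho(b)-\epsilon}.$$

*Proof.* Run one reverse flow from $i/N$. The sum is the expected number of times $u\in N^{-2}\mathbb Z\cap[0,1)$ at which $(Z_u,\log Z_u')$ satisfies the two defining inequalities.

Change time by $du=|Z|^2d\tau$, and index the processes by $\tau$. Then $Y_\tau=e^{a\tau}/N$. Let $w=w(b)$. In the new time the integrand in (3.1) is bounded, so $M^w$ is a true martingale. Let $\mathbb P^*$ be the law weighted by $M^w/M_0^w$.

By Girsanov's theorem, $J=\operatorname{arsinh}(X/Y)$ satisfies
$$dJ=\big[(\operatorname{Re}w-2a-\tfrac12)\tanh J+\operatorname{Im}w\,\operatorname{sech}J\big]d\tau+dB^*,$$
where $B^*$ is a $\mathbb P^*$-Brownian motion. By Lemma 6 the drift points towards $0$ when $|J|$ is large. So $|J_\tau|\le C+2\sup_{[0,\tau]}|B^*|=o(\tau)$, and $\log(NZ_\tau)=a\tau+o(\tau)$. Moreover,
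$$d\log Z=\tfrac12\big[(w-1-2a)\bar Z/Z+\bar w\big]d\tau+(|Z|/Z)\,dB^*,\qquad d\log Z'=a(\bar Z/Z)\,d\tau .$$
The stochastic integral is $o(\tau)$. Lemma 6 now gives, $\mathbb P^*$-almost surely,
$$\log(NZ_\tau)=a\tau+o(\tau),\quad \log Z_\tau'=ab\tau+o(\tau),\quad \log(M_\tau^w/M_0^w)=a\rho(b)\tau+o(\tau).$$
By scaling, the laws of these three processes do not depend on $N$.

Fix a small $\eta>0$ and let $\tau_0=(1-\eta)a^{-1}\log N$. Consider the event that all three errors are at most $\frac\eta2\log N$ on $[0,\tau_0]$. Its $\mathbb P^*$-probability tends to $1$. So its $\mathbb P$-probability is at least $\frac12N^{-\rho(b)-\eta}$ for large $N$.

On this event $|Z_\tau|\le N^{-\eta/2}$ for $\tau\le\tau_0$, so $u(\tau_0)<1$. Also $u(\tau_0)-u(\tau_0-1)\ge cN^{-2\eta}$. Throughout this last interval, both $\delta(Z,i)$ and $|\log Z'-b\log N|$ are at most $C\eta\log N$.

For $\eta$ small compared with $\epsilon$, the expected number of good times is thus at least $cN^{2-\rho(b)-3\eta}\ge N^{2-\rho(b)-\epsilon}$. ∎

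From now on let
$$y_k=2^{-k(k+1)/2},\qquad L_k=\log(y_{k-1}/y_k)=k\log2 .$$

**Proposition 11.** *Almost surely the following holds for all $b$ with $|b|<1$ and $\rho(b)<2$, all $\epsilon>0$, and all $m$. For every sufficiently large $k$ and every $s\in y_{k-1}^2\mathbb Z\cap[0,m]$, there are at least $\exp((2-\rho(b)-\epsilon)L_k)$ times*
$$t\in y_k^2\mathbb Z\cap[s,s+y_{k-1}^2)$$
*for which $F_{s,t}$ is $(b,\epsilon)$-good from $y_{k-1}$ to $y_k$.*

*Proof.* By continuity of $\rho$ in the open disc, it suffices to treat fixed rational $b$ and fixed small rational $\epsilon$, and to prove the statement with $71\epsilon$ in place of $\epsilon$. Assume $23\epsilon\le1-\operatorname{Re}b$ and $\epsilon<2-\rho(b)$. By Lemma 10, fix a power of two $N$ with $\epsilon\log N\ge1$ and
$$\Sigma:=\sum_jp_j\ge N^{2-\rho(b)-\epsilon}\ge2 .$$

*Step 1: positive probability.* For a word $(j_1,\dots,j_n)\in\{0,\dots,N^2-1\}^n$ put $t_i=\sum_{l\le i}j_lN^{-2l}$. Call the word good if each $F_{t_{i-1},t_i}$ is $(b,\epsilon)$-good from $N^{-i+1}$ to $N^{-i}$. By independence and scaling, this has probability $\prod_ip_{j_i}$. So the number $\mathcal N$ of good words has mean $\Sigma^n$.

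Suppose two words first differ at index $i$, with $j_i<j_i'$. Then $t_n<t_i'$. The conditions on the second word with index greater than $i$ are therefore independent of all conditions on the first word. Hence
$$\mathbb E\mathcal N^2\le\Sigma^n\Big(1+2N^2\sum_{i=1}^n\Sigma^{n-i}\Big)\le(1+2N^2)\Sigma^{2n}.$$
By the Paley–Zygmund inequality, $\mathbb P(\mathcal N\ge\Sigma^n/2)\ge c>0$ for all $n$. By Lemma 9, each good word gives a time $t_n\in N^{-2n}\mathbb Z\cap[0,1)$ for which $F_{t_n}$ is $(b,13\epsilon)$-good from $1$ to $N^{-n}$.

*Step 2: amplification.* Write $y=y_{k-1}$, $y'=y_k$ and $L=L_k$. Put $n=\lfloor(1-\epsilon)L/\log N\rfloor$ and $y''=N^ny'$. Then $e^{\epsilon L}\le y/y''\le Ne^{\epsilon L}$.

Split $[s,s+y^2)$ into blocks of length $(y'')^2$. There are at least $4^{\epsilon k}$ blocks, and Step 1 applies independently in each. The probability that all of them fail is at most $(1-c)^{4^{\epsilon k}}$. There are $O(2^{k^2})$ values of $s$. By Borel–Cantelli, for large $k$ every $s$ has a successful block.

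Let that block start at $s'$. It contains at least $\Sigma^n/2\ge e^{(2-\rho(b)-4\epsilon)L}$ times $t\in y_k^2\mathbb Z$ for which $z=F_{s',t}(iy')$ satisfies
$$\delta(z,iy)\le14\epsilon L+O(1),\qquad |\log F_{s',t}'(iy')-bL|\le14\epsilon L+O(1).$$
Since $\log\log(1/y)=o(L)$, Lemma 4 and distortion give
$$\delta(F_{s,s'}(z),iy)\le14\epsilon L+o(L),\qquad |\log F_{s,s'}'(z)|\le56\epsilon L+o(L).$$
So $F_{s,t}=F_{s,s'}\circ F_{s',t}$ is $(b,71\epsilon)$-good from $y$ to $y'$. ∎

### Completion of the proof of Theorem 1

Fix a realization for which Lemma 4 and Proposition 11 hold. The rest of the argument is deterministic, so it applies to all $K$ and $I$ at once. Let $K\subset\mathcal E$ be a continuum, and assume without loss of generality that $I\subset(0,m)$.

**Choice of types.** Take a countable dense subset of $K$, containing $1$ if $1\in K$. Since $K$ is connected, there is a sequence $c_i\in K$ with $|c_{i+1}-c_i|\to0$ that visits each point of this subset infinitely often.

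Move $c_i$ slightly towards the zero $-4/(\kappa+4)$ of the convex function $\rho$. This gives points $c_i'$ with
$$|c_i'|<1,\quad \rho(c_i')<2,\quad |c_i'-c_i|\le1/i,\quad \hat d(c_i')\ge\hat d(c_i),\quad d(c_i')\ge d(c_i)-1/i .$$
Choose decreasing numbers $0<\eta_i\le(1-\operatorname{Re}c_i')/(23i)$. Then choose $k_1<k_2<\cdots$ so large that:

* Proposition 11 holds for $(c_i',\eta_i,m)$ whenever $k\ge k_i$;
* $\eta_i\sqrt{k_i}\ge2$;
* $\sum_{j<k_i}L_j\le\eta_i\sum_{k_i\le j<k_{i+1}}L_j$;
* $I$ contains a closed interval of the grid $y_{k_1-1}^2\mathbb Z$.

For $k_i\le k<k_{i+1}$ put $b_k=c_i'$, $\epsilon_k=\eta_i$ and $e_k=\epsilon_kL_k$. The numerical hypotheses of Lemma 9 hold, and $e_k\ge\sqrt k$. With sums over $k_1\le j\le k$, define
$$S_k=\sum b_jL_j,\quad D_k=\sum(1-\operatorname{Re}b_j)L_j,\quad A_k=\sum(2-\rho(b_j))L_j,\quad E_k=\sum e_j .$$
Then $k=o(E_k)$, $E_k=o(D_k)$ and $D_k\le2\log(1/y_k)$.

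For $k_i\le k<k_{i+1}$, the ratio $S_k/\log(1/y_k)$ is within $o(1)$ of the segment $[c_{i-1}',c_i']$. So its set of limit points is $K$.

The ratio $A_k/D_k$ is a weighted average of the numbers $d(b_j)$. At $k=k_{i+1}-1$, the indices $j\ge k_i$ carry a proportion $1-o(1)$ of the weight. Hence
$$\liminf_k\frac{A_k}{D_k}\ge\inf_Kd,\qquad \limsup_k\frac{A_k}{D_k}\ge\sup_Kd.\tag{5.1}$$
The same holds for $A_k/(2\log(1/y_k))$ with $\hat d$ in place of $d$.

**The Cantor set.** Start with the grid interval in $I$. Inside each retained interval $[s,s+y_{k-1}^2]$, retain exactly $\lceil\exp((2-\rho(b_k)-\epsilon_k)L_k)\rceil$ intervals $[t,t+y_k^2]$ supplied by Proposition 11.

An infinite branch has left endpoints $t_k$ increasing to a time $t$, with $0\le t-t_k\le y_k^2$. By Lemma 4, the point $F_{t_l,t}(iy_l)$ is within hyperbolic distance $O(\log l)\le3e_l$ of $iy_l$ for large $l$. Apply Lemma 9 to the maps $F_{t_{j-1},t_j}$, at this point and at $iy_l$. Uniformly over branches,
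$$\log F_t'(iy_l)=S_l+O(E_l),\qquad \log F_{t_l}'(iy_l)=S_l+O(E_l),\tag{5.2}$$
$$\delta(F_{t_k,t}(iy_l),iy_k)\le e_{k+1}+1\qquad(k<l).\tag{5.3}$$
Between $y_l$ and $y_{l+1}$, the function $\log F_t'(iy)$ varies by $O(l)$. So (5.2) gives $\operatorname{Acc}(t)=K$. This completes part 1.

Let $l\to\infty$ in (5.3). We find that $\gamma(t)=F_{t_k}(z)$ for some $z\in\mathbb H$ with $\delta(z,iy_k)\le Ck$. By (5.2), $\Upsilon_{t_k}(z)=\exp(-D_k+O(E_k))$. Koebe's one-quarter theorem now gives
$$B(\gamma(t),r_k)\subset F_{t_k}\big(\{z'\in\mathbb H:|z'|\le y_ke^{Ck}\}\big),\qquad r_k:=\exp(-D_k-CE_k).\tag{5.4}$$
In particular, this disc does not meet $\gamma[0,t_k]$. If two branches have $t_k'<t_k$, then $t'\le t_k$. Hence $|\gamma(t)-\gamma(t')|\ge r_k$.

**Dimensions.** Give the branches the uniform probability measure, and let $\nu$ be the law of $t$. Each cylinder of generation $k$ has mass at most $e^{-A_k+E_k}$. So for every branch and all large $k$,
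$$\nu(B(t,y_k^2))\le4e^{-A_k+E_k},\qquad (\gamma_*\nu)(B(\gamma(t),r_k))\le e^{-A_k+E_k}.$$
Also $\log y_{k+1}/\log y_k\to1$ and $\log r_{k+1}/\log r_k\to1$.

By (5.1), the lower and upper local dimensions of $\gamma_*\nu$ are at least $\inf_Kd$ and $\sup_Kd$ at every point of its support. The same holds for $\nu$ with $\hat d$. The mass distribution principles for Hausdorff and packing dimension [F, Proposition 2.3] give the four lower bounds in part 2. Taking $K=\{b\}$ with $b\in A\cap\mathcal E$ gives those in part 3. ∎

## 6. Proof of Theorem 3

We use two deterministic estimates. The first is
$$\mu\big(t,C|F_t(iy)-\gamma(t)|\big)\ge y/2.\tag{6.1}$$
Indeed, by Beurling's estimate, Brownian motion from $F_t(iy)$ leaves $H_t$ inside this ball with probability at least $1/2$. The Poisson kernel at $iy$ is at most $1/(\pi y)$.

The second is that, for $s\le t$,
$$F_s^{-1}\big(B(\gamma(t),2\epsilon)\cap H_s\big)\subset\{|z|\le v\}\quad\Longrightarrow\quad\mu(t,\epsilon)\le Cv.\tag{6.2}$$
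Indeed, a Brownian path that leaves $H_t$ within $\epsilon$ of $\gamma(t)$ enters the larger ball before leaving $H_s$. A half-disc of radius $v$ has harmonic measure $O(v)$ from infinity.

Write $\beta=1-1/\alpha$.

**Lower bound.** Suppose $\beta\in[\beta_-,\beta_+]$, and use the Cantor set of Section 5 with $K=\{\beta\}$. For its times $t$, integrating $|F_t'|$ gives $|F_t(iy)-\gamma(t)|\le y^{1-\beta-o(1)}$. So (6.1) gives $\mu(t,\epsilon)\ge\epsilon^{\alpha+o(1)}$.

On the other hand $r_k=y_k^{1-\beta+o(1)}$, and (5.4) and (6.2) give $\mu(t,r_k/2)\le y_k^{1-o(1)}$. By monotonicity in $\epsilon$, the Cantor set lies in $T_\alpha$. Thus $T_\alpha\ne\emptyset$ and $\dim_H\gamma(T_\alpha)\ge d(\beta)$.

**Upper bound for $\beta\ge\beta_*$.** Suppose $\limsup_{y\downarrow0}\operatorname{Re}b_t(y)<\beta$. Then $|F_t(iy)-\gamma(t)|\le y^{1-\beta+c}$ for some $c>0$ and all small $y$. By (6.1), $t\notin T_\alpha$.

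So $\operatorname{Acc}(t)$ meets $\{\operatorname{Re}b\ge\beta\}$ for every $t\in T_\alpha$. Theorem 1 gives $\dim_H\gamma(T_\alpha)\le d(\beta)$ if $\beta\le\beta_+$, and $T_\alpha=\emptyset$ otherwise.

**Upper bound for $\beta<\beta_*$.** Fix $\beta'\in(\max(\beta,-1),\beta_*)$ and put $\alpha'=1/(1-\beta')$. Let $t\in T_\alpha$, and let $\epsilon$ be so small that $\mu(t,\epsilon)\ge\epsilon^{\alpha'}$ and $2\epsilon<|\gamma(t)|$. Put
$$\tau=\inf\{s:|\gamma(s)-\gamma(t)|<2\epsilon\},\qquad O=B(\gamma(t),2\epsilon)\cap\mathbb H .$$
The set $O$ is connected, avoids $\gamma[0,\tau]$, and meets $H_t$. So $O\subset H_\tau$.

The domain $F_\tau^{-1}(O)$ has $0$ in its closure. To see this, take $s\downarrow\tau$ with $|\gamma(s)-\gamma(t)|<2\epsilon$, and apply (2.1) to $F_{\tau,s}(iu)$ for small $u$. By (6.2), this domain also contains a point of modulus at least $c\epsilon^{\alpha'}$. Lemma 5 therefore gives a dyadic $y\asymp\epsilon^{\alpha'}$ with $|F_\tau(iy)-\gamma(\tau)|\le C\epsilon$. In particular $\Upsilon_\tau(iy)\le C\epsilon$.

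Let $v$ be the least dyadic number with $v\ge y$ and $\Upsilon_\tau(iv)\ge\epsilon$. By (2.3) and distortion,
$$c\epsilon^{\alpha'}\le v\le C\epsilon^{1/2},\qquad \Upsilon_\tau(iv)\asymp\epsilon,\qquad |F_\tau(iv)-\gamma(t)|\le C\epsilon\log(1/\epsilon).$$
Put $s=\lfloor\tau\rfloor_v$. By Lemma 4, $\Upsilon_s(iv)=\epsilon^{1+o(1)}$ and $|F_s(iv)-\gamma(t)|\le\epsilon^{1-o(1)}$. Thus $s\in\mathcal G_m(v)$ for an $m$ depending only on $t$.

To count such pairs $(s,v)$, take $w=w(\beta')=2a+\beta'/(1+\beta')$. Since $\beta'<\beta_*$, we have $w<\min(1,4a)$. Hence
$$n:=2-\zeta(w)-\Lambda(w)=\frac{(w-1)(w-4a)}{2a}>0 .$$
Each pair satisfies
$$v^2W_s(v)=v^n\,\Upsilon_s(iv)^{\Lambda(w)}\ge\epsilon^{\alpha'n+\Lambda(w)+o(1)}=\epsilon^{d(\beta')+o(1)}.$$
By (4.1) there are at most $\epsilon^{-d(\beta')-o(1)}$ pairs.

If $\beta<\beta_-$, choose $\beta'<\beta_-$. Then $d(\beta')<0$, so there are no pairs for small $\epsilon$, and $T_\alpha=\emptyset$. Otherwise the discs of radius $\epsilon^{1-o(1)}$ about the points $F_s(iv)$ give $\dim_H\gamma(T_\alpha)\le d(\beta')$. Letting $\beta'\downarrow\beta$ finishes the proof. ∎
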